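\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref,tikz}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg*}{Example}

\newcommand{\up}[1]{{\uparrow^{#1}}}
\newcommand{\down}[1]{{\downarrow_{#1}}}
\newcommand{\rRes}{r\text{-}\operatorname{Res}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the sign sequence formula]{A short proof of the sign sequence formula for decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the partitions $\lambda$ and $\mu$ differ only in nodes of one residue, Tan and Teo expressed the $v$-decomposition number $d_{\lambda\mu}(v)$ as a sum over well-nested latticed paths, and showed that its value at $v=1$ is a decomposition number of the Schur algebra. We give a short proof of these results and of the accompanying branching formulae. One induction treats both the Fock space and the $q$-Schur algebras in every characteristic. Kleshchev's branching multiplicities, which Tan and Teo assume, are obtained along the way.
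\end{abstract}

\maketitle

\section{Introduction}

Finding the decomposition numbers of the symmetric groups and Schur algebras in characteristic $p$ is a central problem of modular representation theory. A standard way to approach it is through the Fock space representation of $U_v(\widehat{\mathfrak{sl}}_e)$. The coefficients $d_{\lambda\mu}(v)$ of its canonical basis specialise at $v=1$ to decomposition numbers of $q$-Schur algebras in characteristic zero \cite{VV}, and an adjustment matrix with non-negative entries carries these to characteristic $p$ \cite{J}. An explicit answer for a family of pairs $(\lambda,\mu)$ therefore has two parts: a formula for $d_{\lambda\mu}(v)$, and a proof that no adjustment occurs.

Kleshchev \cite{Kl} used sign sequences to compute the decomposition numbers for partitions that differ by moving one node, and Chuang, Miyachi and Tan \cite{CMT} found the $v$-analogue. Tan and Teo \cite{TT} allowed any number of nodes of a single residue to move. They showed that $d_{\lambda\mu}(v)$ is then the generating function of the \emph{well-nested latticed paths}, that no adjustment occurs, and that the related branching coefficients have a closed form. The first part of their proof rests on an intricate recursive bijection. The second rests on Kleshchev's theorem on the multiplicities attached to normal nodes \cite[Theorem 9.3]{Kl}.

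Chuang and Tan \cite{CT} later explained these formulae through Lusztig's theory of based modules and the work of Frenkel and Khovanov \cite{FK}, and extended them to pairwise non-adjacent residues. In characteristic $p$ they too assume Kleshchev's theorem. Bowman and Speyer \cite{BS} carried the decomposition numbers over to diagrammatic Cherednik algebras, over fields of arbitrary characteristic, by constructing isomorphisms between subquotients.

In this paper we prove the theorems of Tan and Teo without their bijection, without based modules, and without Kleshchev's theorem, which becomes a special case of the conclusion. We quote only general facts: the basic properties of the canonical basis and of restriction, the theorem of Varagnolo and Vasserot, the adjustment matrix, the Jantzen order, and row removal.

The argument is as follows. By induction and row removal, the true decomposition numbers can differ from the predicted ones only in one off-diagonal block. This error $Y$ satisfies $K=M-YM$, where $K$ and $M$ are the true and the predicted branching matrices. In the Fock space, bar-invariance forces $Y=0$. For the $q$-Schur algebras, $Y$ and $K$ are non-negative, and two columns of the same equation force $Y=0$. The one combinatorial identity that is needed follows from a two-term recursion.

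Several of the ideas are borrowed. The reduction to one residue by the Jantzen order, and the use of row removal with bar-invariance, come from \cite{CMT,TT}. Row removal and restriction are familiar tools for studying adjustment matrices; see for example \cite{F,Low}. The labellings and the recursion in Section \ref{S:proof} are those of Lascoux and Sch\"utzenberger \cite{LS} for Grassmannian Kazhdan--Lusztig polynomials. The vectors $C_w$ used there form the dual canonical basis of \cite{FK}, and the relation between these two is known (see \cite{SZ}). We prove everything we need about them. Our contributions are the positivity argument that replaces Kleshchev's theorem, and the direct translation of well-nested latticed paths into labellings that replaces the bijection.

Section \ref{S:prelim} collects the background, and Section \ref{S:setup} defines the combinatorial objects. In Section \ref{S:main} we state the main theorems and deduce them from a matrix identity, Theorem \ref{T:comb}, which is proved in Section \ref{S:proof}.

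\section{Preliminaries} \label{S:prelim}

Throughout, $e\geq 2$ is an integer and $r\in\ZZ/e\ZZ$. For $k\geq 0$ we put $[k]_v=(v^k-v^{-k})/(v-v^{-1})$.

\subsection{Partitions}

Let $\PP_n$ be the set of partitions of $n$, and let $\PP=\bigcup_n\PP_n$. We identify $\lambda=(\lambda_1,\lambda_2,\dotsc)$ with its set of nodes $\{(i,j)\mid 1\leq j\leq\lambda_i\}$, and write $\lambda^\flat=(\lambda_2,\lambda_3,\dotsc)$. A node $(i,j)$ is an \emph{$r$-node} if its residue $j-i \bmod e$ is $r$. It is a \emph{removable} (respectively \emph{indent}) node of $\lambda$ if deleting it from (respectively adding it to) $\lambda$ gives another partition. Let $R_r(\lambda)$ and $I_r(\lambda)$ be the sets of removable and indent $r$-nodes.

The neighbours of an $r$-node have residues $r\pm1\ne r$. So the nodes of $R_r(\lambda)\cup I_r(\lambda)$ can be added and removed independently of each other, and doing so does not change this set. These nodes lie in distinct rows and columns. For $A\subseteq I_r(\lambda)$ and $B\subseteq R_r(\lambda)$, let $\lambda\up{A}\down{B}$ be the result of adding $A$ and removing $B$. The partitions that arise in this way form the \emph{$r$-class} of $\lambda$, and we write $\lambda\sim_r\mu$ for the resulting equivalence relation.

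Our matrices indexed by $\PP$ have finitely many non-zero entries in each row and column. The first is the matrix $E$. If $\lambda$ arises from $\mu$ by adding an $r$-node $\mathfrak n$, then $E_{\lambda\mu}=v^{s-s'}$, where $s$ and $s'$ count the indent and the removable $r$-nodes of $\mu$ to the right of $\mathfrak n$. All other entries of $E$ are zero.

\subsection{The Jantzen order and $r$-classes}

The \emph{$\beta$-numbers} of $\lambda$ are the integers $\lambda_i-i$ for $i\geq1$. Write $\mu\to\lambda$ if the $\beta$-numbers of $\lambda$ arise from those of $\mu$ by replacing two of them, $x$ and $y$, with $x-ke$ and $y+ke$, where $k\in\ZZ$ and $0<ke<x-y$. The \emph{Jantzen order} $\geq_J$ is the reflexive and transitive closure of $\to$. If $\mu\geq_J\lambda$, then $\mu$ dominates $\lambda$; in particular $\mu_1\geq\lambda_1$.

For $x\in\ZZ$, put $x^\circ=x-1$ if $x\equiv r \pmod e$, and $x^\circ=x$ otherwise. Define
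$$
h(\lambda)=\sum_{i\geq1}\Bigl(\bigl((\lambda_i-i)^\circ\bigr)^2-\bigl((-i)^\circ\bigr)^2\Bigr).
$$

\begin{lem} \label{L:order}
The function $h$ is constant on $r$-classes. If $\mu\geq_J\lambda$, then $\mu\sim_r\lambda$ or $h(\mu)>h(\lambda)$.
\end{lem}

\begin{proof}
Removing an $r$-node replaces a $\beta$-number $x\equiv r$ with $x-1$, and $(x-1)^\circ=x^\circ$. This gives the first assertion. If $\mu\to\lambda$, then
$$
h(\mu)-h(\lambda)=2ke\bigl(x^\circ-(y+ke)^\circ\bigr)\geq0 .
$$
Equality requires $x\equiv r$ and $y+ke=x-1$. The move then replaces $x$ with $x-1$ and $y$ with $y+1$, so it removes one $r$-node and adds another.
\end{proof}

Call a matrix $X$ \emph{$r$-triangular} if $X_{\lambda\mu}\neq0$ implies that $\mu\sim_r\lambda$ or $h(\mu)>h(\lambda)$. Such a matrix is block triangular, with one diagonal block $X_\CC$ for each $r$-class $\CC$. Hence products and inverses of $r$-triangular matrices are $r$-triangular, and
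\begin{equation} \label{E:block}
(XX')_\CC=X_\CC X'_\CC .
\end{equation}
The matrix $E$ is clearly $r$-triangular.

\subsection{$q$-Schur algebras}

Let $\mathbb F$ be an algebraically closed field of characteristic $l\geq0$, and let $q\in\mathbb F^*$ be such that $e$ is minimal with $1+q+\dotsb+q^{e-1}=0$. The $q$-Schur algebra $\mathcal S_n=\mathcal S_{\mathbb F,q}(n,n)$ has Weyl modules $\Delta^\lambda$ with simple heads $L^\lambda$, for $\lambda\in\PP_n$. We label them as in \cite{TT}, so that the Schur functor sends $\Delta^\lambda$ to the Specht module $S^\lambda$. The case $l=e$, $q=1$ is the classical Schur algebra. Put $d^l_{\lambda\mu}=[\Delta^\lambda:L^\mu]$, taken to be zero for partitions of different sizes, and $D^l=(d^l_{\lambda\mu})$.

\begin{thm} \label{T:schurfacts} \hfill
\begin{enumerate}
\item $d^l_{\mu\mu}=1$, and $d^l_{\lambda\mu}\neq0$ only if $\mu\geq_J\lambda$.
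\item The adjustment matrix $(D^0)^{-1}D^l$ has non-negative entries.
\item If $\lambda_1=\mu_1$, then $d^l_{\lambda\mu}=d^l_{\lambda^\flat\mu^\flat}$.
\end{enumerate}
\end{thm}

Part (1) is the usual consequence of the Jantzen sum formula \cite[5.32]{M}. For part (2), see \cite{J} or \cite[Chapter 6]{M}. Part (3) is the row removal rule of James and Donkin \cite{J}, \cite[4.2(9), 4.2(15)]{D}.

\subsection{Restriction}

Restriction from $\mathcal S_n$ to $\mathcal S_{n-1}$, followed by projection onto blocks, gives an exact functor $\rRes$. In the Grothendieck group,
\begin{equation} \label{E:res}
[\rRes\Delta^\lambda]=\sum_{b\in R_r(\lambda)}[\Delta^{\lambda\down{\{b\}}}]=\sum_\mu E_{\lambda\mu}|_{v=1}\,[\Delta^\mu];
\end{equation}
see for example \cite{W}. We put $a^l_{\lambda\mu}=[\rRes L^\lambda:L^\mu]$. Of these numbers we assume only that they are non-negative.

\subsection{The Fock space representation}

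The Fock space is the $\mathbb C(v)$-vector space with basis $\PP$. The generator $f_r$ of $U_v(\widehat{\mathfrak{sl}}_e)$ acts on it by $f_r(\mu)=\sum_\lambda E_{\lambda\mu}\lambda$. Leclerc and Thibon \cite{LT} constructed a bar involution, semilinear with respect to $v\mapsto v^{-1}$ and commuting with $f_r$, and a canonical basis of bar-invariant vectors $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$. Define the branching coefficients $a_{\lambda\mu}(v)$ by
\begin{equation} \label{E:branch}
f_r(G(\mu))=\sum_\lambda a_{\lambda\mu}(v)G(\lambda).
\end{equation}
The left side is bar-invariant, so $a_{\lambda\mu}(v)=a_{\lambda\mu}(v^{-1})$.

\begin{thm} \label{T:fockfacts} \hfill
\begin{enumerate}
\item $d_{\mu\mu}(v)=1$, and $d_{\lambda\mu}(v)\in v\ZZ[v]$ for $\lambda\neq\mu$.
\item $d_{\lambda\mu}(v)$ has non-negative coefficients, and $d_{\lambda\mu}(1)=d^0_{\lambda\mu}$. Hence $d_{\lambda\mu}(v)\neq0$ only if $\mu\geq_J\lambda$.
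\item If $\lambda_1=\mu_1$, then $d_{\lambda\mu}(v)=d_{\lambda^\flat\mu^\flat}(v)$.
\end{enumerate}
\end{thm}

The three parts are proved in \cite{LT}, \cite{VV} and \cite[Theorem 1]{removal} respectively.

\section{Combinatorial setup} \label{S:setup}

\subsection{Pairings}

Let $A$ and $B$ be disjoint subsets of $\{1,\dotsc,N\}$. Place an opening bracket at each element of $A$ and a closing bracket at each element of $B$, and match the brackets in the usual way. We write $A\leftrightarrow B$ if every bracket is matched, and then $\pi(a)\in B$ denotes the partner of $a\in A$.

A pair $(x,y)$ is \emph{inside} $(x',y')$, and $(x',y')$ \emph{surrounds} $(x,y)$, if $x'<x<y<y'$. We say that $(x,y)$ \emph{spans} the integer $t$ if $x\leq t<y$. For a set $U$ of integers, $U^{>t}$ is the set of its elements greater than $t$.

\subsection{Sign sequences}

A \emph{sign sequence} is a word $w=w_1\dotsm w_N$ in the letters $+$ and $-$. Number the nodes of $R_r(\lambda)\cup I_r(\lambda)$ as $1,\dotsc,N$ from left to right, and write $+$ for each removable node and $-$ for each indent node. The result is the sign sequence $T_r(\lambda)$. This identifies the $r$-class of $\lambda$ with the set of all sign sequences of length $N$. Accordingly, $w\up{A}\down{B}$ is obtained from $w$ by changing the letters in $A$ from $-$ to $+$ and those in $B$ from $+$ to $-$. We omit the braces around singletons.

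Now read each $+$ of $w$ as an opening bracket and each $-$ as a closing bracket. The matched pairs $(x,y)$ are the \emph{arcs} of $w$. Call a position $i$ \emph{free} if every $-$ to the right of $i$ is matched with a $+$ to the right of $i$, and put
$$
U^+(w)=\{i \text{ free}\mid w_i=+\},\qquad V(w)=\{i\text{ free}\mid w_i=-\}.
$$
Thus $U^+(w)$ is the set of unmatched letters $+$; for a partition, these are its normal $r$-nodes. Whether $i$ is free depends only on the letters to the right of $i$. So if $w_a=-$, then
\begin{equation} \label{E:UV}
a\in V(w)\iff a\in U^+(w\up{a}),\qquad U^+(w)^{>a}=U^+(w\up{a})^{>a}.
\end{equation}

\subsection{Latticed paths}

The definitions in this subsection are those of \cite{TT}. Let $\Gamma(w)$ be the path whose $i$th step is $\diagup$ if $w_i=+$ and $\diagdown$ if $w_i=-$. Each arc $(x,y)$ gives a \emph{ridge}, made up of the steps $x,\dotsc,y$. A \emph{latticed path} between $a$ and $b$ is obtained from the steps $a+1,\dotsc,b-1$ of $\Gamma(w)$ by replacing some (possibly none) of the ridges they contain with horizontal segments. Its \emph{norm} $\|\gamma\|$ is one more than the number of its non-horizontal steps.

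Suppose that $w$ has $-$ throughout $A$ and $+$ throughout $B$, and that $A\leftrightarrow B$. Consider families $\omega=(\gamma_a)_{a\in A}$, where $\gamma_a$ is a latticed path between $a$ and $\pi(a)$, drawn in its position on $\Gamma(w)$. Such a family is a \emph{well-nested latticed path} if $\gamma_a$ is nowhere below $\gamma_{a'}$ whenever $(a,\pi(a))$ is inside $(a',\pi(a'))$. Let $\Omega(w,A,B)$ be the set of these, and put $\|\omega\|=\sum_a\|\gamma_a\|$.

\begin{eg*}
Let $w={-}{-}{+}{-}{+}{+}$, $A=\{1,2\}$ and $B=\{5,6\}$, so that $\pi(1)=6$ and $\pi(2)=5$. The only arc is $(3,4)$.
\begin{center}
\begin{tikzpicture}[scale=0.6]
\draw[semithick] (0,2)--(2,0)--(3,1)--(4,0)--(6,2);
\draw[semithick,dotted] (2,0)--(4,0);
\foreach \x/\y in {0/2,1/1,2/0,3/1,4/0,5/1,6/2} \fill (\x,\y) circle (2pt);
\foreach \i in {1,...,6} \node at (\i-0.5,-0.5) {$\i$};
\end{tikzpicture}
\end{center}
Its ridge may be flattened in neither path, in $\gamma_1$ alone, or in both. The three well-nested latticed paths have norms $8$, $6$ and $4$.
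\end{eg*}

We define two matrices $P$ and $M$, indexed by the sign sequences of length $N$, by
\begin{align*}
P_{uw}&=\sum_{\omega\in\Omega(w,A,B)}v^{\|\omega\|} &&\text{if $u=w\up{A}\down{B}$ with $A\leftrightarrow B$},\\
M_{uz}&=\bigl[1+|U^+(u)^{>b}|\bigr]_v &&\text{if $z=u\down{b}$ with $b\in U^+(u)$},
\end{align*}
all other entries being zero. We have $P_{ww}=1$. If $u\neq w$ and $P_{uw}\neq0$, then $P_{uw}\in v\ZZ[v]$, and $w$ has a $+$ in the last position where $u$ and $w$ differ. In particular, $P$ is unitriangular for a suitable order.

We also write $E$ for the block $E_\CC$, viewed as a matrix indexed by sign sequences. Its non-zero entries are $E_{u,u\down{i}}=v^{s-s'}$, where $s$ and $s'$ count the letters $-$ and $+$ of $u$ to the right of $i$.

\section{Main results} \label{S:main}

In the next two theorems, $\lambda$ is a partition, $T=T_r(\lambda)$, $A\subseteq I_r(\lambda)$ and $B\subseteq R_r(\lambda)$.

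\begin{thm} \label{T:fock} \hfill
\begin{enumerate}
\item If $A\leftrightarrow B$, then
$$d_{\lambda\up{A}\down{B},\lambda}(v)=\sum_{\omega\in\Omega(T,A,B)}v^{\|\omega\|}.$$
Otherwise $d_{\lambda\up{A}\down{B},\lambda}(v)=0$.
\item If $A=\{a\}\subseteq V(T)$ and $B=\emptyset$, then
$$a_{\lambda\up{A}\down{B},\lambda}(v)=\bigl[1+|U^+(T)^{>a}|\bigr]_v .$$
Otherwise $a_{\lambda\up{A}\down{B},\lambda}(v)=0$.
\end{enumerate}
\end{thm}

\begin{thm} \label{T:schur}
The following hold in every characteristic $l$.
\begin{enumerate}
\item If $A\leftrightarrow B$, then $d^l_{\lambda\up{A}\down{B},\lambda}=|\Omega(T,A,B)|$. Otherwise $d^l_{\lambda\up{A}\down{B},\lambda}=0$.
\item If $A=\emptyset$ and $B=\{b\}\subseteq U^+(T)$, then
$$[\rRes L^\lambda:L^{\lambda\up{A}\down{B}}]=1+|U^+(T)^{>b}| .$$
Otherwise this multiplicity is zero.
\end{enumerate}
\end{thm}

Theorem \ref{T:fock} contains \cite[Theorem 4.4]{TT}. The case $l=e$ of Theorem \ref{T:schur} contains \cite[Theorem 4.6]{TT}, together with the theorem of Kleshchev that is assumed in its proof. When $\lambda$ is $e$-regular, the Schur functor turns Theorem \ref{T:schur}(1) into a formula for decomposition numbers of symmetric groups and Hecke algebras.

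We shall deduce both theorems from the following identity, whose proof occupies the next section.

\begin{thm} \label{T:comb}
$EP=PM$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{T:fock} and \ref{T:schur}]
We treat two settings together, the first being completed before the second.
\begin{itemize}
\item[(F)] $D=(d_{\lambda\mu}(v))$ and $K=(a_{\lambda\mu}(v))$.
\item[(S)] $D=D^l$ and $K=(a^l_{\lambda\mu})$, with $E$, $P$ and $M$ evaluated at $v=1$.
\end{itemize}
In both we have $ED=DK$. In (F) this compares the coefficients of a partition on the two sides of \eqref{E:branch}. In (S) it counts the composition factors of $\rRes\Delta^\lambda$ in two ways, using \eqref{E:res} and exactness. By Lemma \ref{L:order}, $D$ is $r$-triangular, and hence so is $K=D^{-1}ED$. So \eqref{E:block} gives
\begin{equation} \label{E:EDDK}
E_\CC D_\CC=D_\CC K_\CC
\end{equation}
for each $r$-class $\CC$. In view of \eqref{E:UV}, the theorems say that $D_\CC=P$ and $K_\CC=M$. The second equality follows from the first by \eqref{E:EDDK} and Theorem \ref{T:comb}.

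Let $D_n$ and $P_n$ be the submatrices indexed by $\CC_n=\CC\cap\PP_n$. We prove that $D_n=P_n$ by induction on $n$, for all $r$ and $\CC$ at once. The case $n=0$ is trivial, so let $n>0$.

\medskip\noindent\emph{Step 1: row removal.}
Let $\lambda=\mu\up{A}\down{B}$ and $\mu$ lie in $\CC_n$. If $\lambda_1>\mu_1$, then $D_{\lambda\mu}=0=P_{\lambda\mu}$. If $\lambda_1=\mu_1$, then $A\cup B$ avoids the first row. Deleting that row turns $r$-nodes into $(r+1)$-nodes, and does not alter the sign sequence of $\mu$ up to and including the last element of $A\cup B$. The entry $P_{\lambda\mu}$ depends only on $A$, $B$ and these letters. So row removal and induction give
$$
D_{\lambda\mu}=D_{\lambda^\flat\mu^\flat}=P_{\lambda^\flat\mu^\flat}=P_{\lambda\mu}.
$$

If all members of $\CC_n$ have the same first row, we are done. Otherwise the last node $N$ lies in the first row. Split $\CC_n$ into $\CC^-$ and $\CC^+$ according to the last letter. We have shown that $D_n$ and $P_n$ have the same two diagonal blocks, and that both vanish on $\CC^+\times\CC^-$. Therefore
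$$
P_n^{-1}D_n=I+Y,\qquad\text{with $Y$ supported on $\CC^-\times\CC^+$.}
$$
We must show that $Y=0$.

\medskip\noindent\emph{Step 2: branching.}
From now on, restrict $E$, $K$ and $M$ to the rows $\CC_n$ and the columns $\CC_{n-1}$. By \eqref{E:EDDK}, induction and Theorem \ref{T:comb},
$$
D_nK=ED_{n-1}=EP_{n-1}=P_nM .
$$
So $(I+Y)K=M$. As $Y^2=0$, this gives
\begin{equation} \label{E:key}
K=M-YM .
\end{equation}
Fix $w\in\CC^-$ and $u\in\CC^+$.

\medskip\noindent\emph{Step 3: the setting} (F).
Put $z=u\down{N}$. Then $M_{uz}=1$, and $M_{u'z}=0$ for every other $u'\in\CC^+$. Hence \eqref{E:key} gives $Y_{wu}=M_{wz}-K_{wz}$, which is invariant under $v\mapsto v^{-1}$. But $Y_{wu}\in v\ZZ[v]$, because $P_n$ and $D_n$ are unitriangular over $\ZZ[v]$ and congruent to $I$ modulo $v$. So $Y_{wu}=0$. This completes the induction in the setting (F).

\medskip\noindent\emph{Step 4: the setting} (S).
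By the result for (F) and Theorem \ref{T:fockfacts}(2), we have $P=D^0_\CC$. By \eqref{E:block}, $I+Y$ is then a diagonal block of the adjustment matrix, so the entries of $Y$ are non-negative. So are those of $K$ and $M$. Suppose that $Y_{wu}>0$. Then \eqref{E:key} shows that, for every $z\in\CC_{n-1}$,
\begin{equation} \label{E:pos}
M_{uz}>0\quad\Longrightarrow\quad M_{wz}>0 .
\end{equation}

First take $z=u\down{N}$. We obtain $u\down{N}=w\down{b}$ for some $b\in U^+(w)$, and $b<N$ because $w_N=-$. Since $b$ is free in $w$, the last letter of $w$ belongs to an arc $(j,N)$ with $j>b$. The word $u$ agrees with $w$ in the positions $j,\dotsc,N-1$ and ends in $+$. Hence $j\in U^+(u)$.

Now take $z=u\down{j}$, so that $M_{uz}>0$. This word ends in $+$ while $w$ ends in $-$, so $M_{wz}=0$. This contradicts \eqref{E:pos}. Thus $Y=0$.
\end{proof}

\section{Proof of Theorem \ref{T:comb}} \label{S:proof}

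We rewrite $P$ in terms of labellings of arcs, read off a recursion, and use it to identify $P^{-1}$. The theorem then reduces to the identity $[j]_v-v[j-1]_v=v^{1-j}$.

Let $u=w\up{A}\down{B}$ and $w$ be sign sequences of length $N$. For $0\leq t\leq N$, let $c(t)$ be the number of letters $+$ in $u_1\dotsm u_t$ minus the number in $w_1\dotsm w_t$. Then $A\leftrightarrow B$ if and only if $c\geq0$ and $c(N)=0$. When this holds, define the \emph{capacity} of an arc $\alpha$ of $w$ by
$$
\kappa(\alpha)=\min\{c(t)\mid \alpha\text{ spans }t\}.
$$
A \emph{labelling} for $(u,w)$ assigns an integer $m(\alpha)$ to each arc $\alpha$ of $w$, so that
$$
0\leq m(\alpha)\leq\kappa(\alpha),\qquad m(\alpha)\leq m(\beta)\quad\text{whenever $\beta$ is inside $\alpha$}.
$$
Write $|c|=\sum_t c(t)$ and $|m|=\sum_\alpha m(\alpha)$.

\begin{lem} \label{L:label}
If $A\leftrightarrow B$, then $P_{uw}=\sum_m v^{|c|-2|m|}$, where $m$ runs over the labellings for $(u,w)$.
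\end{lem}

\begin{proof}
A latticed path $\gamma_a$ is determined by the set $F_a$ of arcs whose steps it makes horizontal. This may be any set of arcs inside $(a,\pi(a))$ that is closed under passing to inner arcs, and $\|\gamma_a\|=\pi(a)-a-2|F_a|$. After step $t$, the depth of $\gamma_a$ below $\Gamma(w)$ is the number of arcs in $F_a$ that span $t$.

Let $(a,\pi(a))$ be inside $(a',\pi(a'))$. If $F_a\subseteq F_{a'}$, then $\gamma_a$ is nowhere below $\gamma_{a'}$. If instead $(x,y)\in F_a\setminus F_{a'}$, then no arc of $F_{a'}$ spans $x$, so $\gamma_a$ is below $\gamma_{a'}$ after step $x$. Being well-nested therefore means that $F_a\subseteq F_{a'}$ for all such $a$ and $a'$.

The pairs $(a,\pi(a))$ surrounding an arc $\alpha=(x,y)$ form a chain under nesting, and this chain has $\kappa(\alpha)$ members. To see this, choose $t$ spanned by $\alpha$ with $c(t)=\kappa(\alpha)$. Exactly $c(t)$ pairs $(a,\pi(a))$ span $t$, and they include the whole chain. Each of them has $c(a-1)=c(\pi(a))<c(t)$, so $a\leq x$ and $y\leq\pi(a)$ by the choice of $t$. These inequalities are strict, since $w_a=w_y=-$ and $w_x=w_{\pi(a)}=+$.

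So a family is well-nested exactly when, for each $\alpha$, the pairs with $\alpha\in F_a$ are the $m(\alpha)$ outermost members of its chain, for some $m(\alpha)\leq\kappa(\alpha)$. If $\beta$ is inside $\alpha$, then the chain of $\alpha$ consists of outermost members of the chain of $\beta$. The closure condition on the sets $F_a$ thus says that $m(\alpha)\leq m(\beta)$. Finally, $\sum_a(\pi(a)-a)=|c|$ and $\sum_a|F_a|=|m|$.
\end{proof}

\begin{lem} \label{L:rec}
Suppose that $u_iu_{i+1}={+}{-}$. Let $u'$ be obtained from $u$ by swapping these two letters, and let $\hat u$ and $\hat w$ be obtained from $u$ and $w$ by deleting the positions $i$ and $i+1$. Then
$$
P_{uw}=
\begin{cases}
vP_{u'w}+P_{\hat u\hat w}, &\text{if } w_iw_{i+1}={+}{-};\\
vP_{u'w}, &\text{otherwise.}
\end{cases}
$$
\end{lem}

\begin{proof}
Replacing $u$ with $u'$ lowers $c(i)$ by one and leaves the other values of $c$ alone. If $w_iw_{i+1}={+}{-}$, then $c(i-1)=c(i)=c(i+1)$, and passing to $(\hat u,\hat w)$ deletes two of these three equal values. So we may assume that $c\geq0$ and $c(N)=0$, as otherwise every term vanishes.

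If $w_i=-$, then $c(i)-1=c(i-1)$, and every arc spanning $i$ also spans $i-1$. If $w_{i+1}=+$, then $c(i)-1=c(i+1)$, and every arc spanning $i$ also spans $i+1$. In either case, lowering $c(i)$ keeps $c\geq 0$ and changes no capacity. Hence $P_{uw}=vP_{u'w}$.

Now let $w_iw_{i+1}={+}{-}$. Then $\alpha=(i,i+1)$ is an arc, of capacity $k=c(i)$. Lowering $c(i)$ imposes the bound $k-1$ on the label of $\alpha$, and on the labels of the arcs surrounding it, which are at most $m(\alpha)$ anyway. So the labellings with $m(\alpha)<k$ contribute $vP_{u'w}$. (For $k=0$ there are none, and $P_{u'w}=0$.)

The arcs other than $\alpha$ are the arcs of $\hat w$, with unchanged capacities, and those surrounding $\alpha$ have capacity at most $k$. Forgetting $\alpha$ is therefore a bijection from the labellings with $m(\alpha)=k$ to the labellings for $(\hat u,\hat w)$. It lowers $|c|$ by $2k$ and $|m|$ by $k$, so these labellings contribute $P_{\hat u\hat w}$.
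\end{proof}

We now work in the free $\ZZ[v,v^{-1}]$-module on all sign sequences. Put
$$
C_w=\sum_S(-v)^{|S|}\,w^S,
$$
where $S$ runs over the sets of arcs of $w$, and $w^S$ is obtained by swapping the two letters of each arc in $S$. Let $\iota_i$ be the linear map that inserts $({+}{-})-v({-}{+})$ after the first $i-1$ letters of a word. Deleting an adjacent pair ${+}{-}$ does not affect how the other letters are matched, so
\begin{equation} \label{E:cup}
C_w=\iota_i(C_{\hat w})\qquad\text{if } w_iw_{i+1}={+}{-}.
\end{equation}
A word with no adjacent pair ${+}{-}$ has the form ${-}\dotsm{-}{+}\dotsm{+}$. We call such a word \emph{sorted}; it satisfies $C_w=w$.

\begin{lem} \label{L:expand}
For every sign sequence $u$, we have $u=\sum_wP_{uw}C_w$.
\end{lem}

\begin{proof}
We use induction on the number of pairs $i<j$ with $u_i=+$ and $u_j=-$. If $u$ is sorted, then $P_{uw}=0$ for all $w\neq u$, and $C_u=u$. Otherwise choose $i$ with $u_iu_{i+1}={+}{-}$. Then $u=vu'+\iota_i(\hat u)$. Expand $u'$ and $\hat u$ by induction, and apply \eqref{E:cup} and Lemma \ref{L:rec}.
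\end{proof}

In particular, the $2^N$ vectors $C_w$ with $w$ of length $N$ form a basis for the span of the words of that length. Define a linear map $\mathsf E$ by $\mathsf E(u)=\sum_zE_{uz}z$.

\begin{lem} \label{L:act}
For every sign sequence $w$, we have $\mathsf E(C_w)=\sum_zM_{wz}C_z$.
\end{lem}

\begin{proof}
We have $\mathsf E({+}{-})=v({-}{-})$ and $\mathsf E({-}{+})=({-}{-})$, so $\mathsf E$ kills $({+}{-})-v({-}{+})$. Inserting one $+$ and one $-$ side by side does not alter the power of $v$ attached to any other letter. Hence $\mathsf E\iota_i=\iota_i\mathsf E$. If $w_iw_{i+1}={+}{-}$, then $w$ and $\hat w$ have the same unmatched letters, so by \eqref{E:cup} the assertion for $w$ is the image under $\iota_i$ of the assertion for $\hat w$.

We may therefore assume that $w$ is sorted, say with $k$ letters $+$. For $1\leq j\leq k$, let $z_j$ be obtained by changing the $j$th $+$ from the right into $-$. Then $M_{wz_j}=[j]_v$. Also $C_{z_j}=z_j-vz_{j+1}$ for $j<k$, and $C_{z_k}=z_k$. Thus
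$$
\sum_{j=1}^k[j]_v\,C_{z_j}=\sum_{j=1}^k\bigl([j]_v-v[j-1]_v\bigr)z_j=\sum_{j=1}^kv^{1-j}z_j=\mathsf E(w)=\mathsf E(C_w),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comb}]
Apply $\mathsf E$ to $u$ and then expand by Lemma \ref{L:expand}: the coefficient of $C_z$ is $(EP)_{uz}$. Alternatively, expand $u$ first and then use Lemma \ref{L:act}: the coefficient of $C_z$ is $(PM)_{uz}$.
\end{proof}

\begin{rem}
The entries of $EP$ and $PM$ are the generating functions of the two sets compared in \cite[Theorem 5.1]{TT}. So the existence of a norm-preserving bijection between those sets also follows from Theorem \ref{T:comb}.
\end{rem}

\end{document}
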